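\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{re}[thm]{Remark}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\F}{\mathbb{F}}

\begin{document}

\title[Regular ternary polygonal forms and fractional points]
{Regular ternary polygonal forms and their values at fractional points}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short elementary proof of the theorem of He and Kane that primitive
regular ternary $m$-gonal forms exist for only finitely many $m$. The proof
evaluates the form at fractions with denominator dividing $m-2$ and applies the
pigeonhole principle. It needs regularity for positive integers only. When
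negative integers are also taken into account, as in the definition used by He
and Kane, the same idea shows that $m\le 7$, and this bound is attained.
\end{abstract}
\maketitle

\section{Introduction}

Since the time of Fermat, one has asked which integers are sums of a given
number of polygonal numbers. For $m\ge3$, the \emph{generalized $m$-gonal
numbers} are the values of $p_m(x):=((m-2)x^2-(m-4)x)/2$ at $x\in\Z$. Three
positive integers $a,b,c$ determine a \emph{ternary $m$-gonal form}
\[
\triangle_{m,(a,b,c)}(x,y,z):=a\,p_m(x)+b\,p_m(y)+c\,p_m(z),
\]
which is called \emph{primitive} if $\gcd(a,b,c)=1$. A rational quadratic
polynomial $f$ \emph{represents} $n$ if the equation $f=n$ has a solution over
$\Z$. It \emph{locally represents} $n$ if this equation has a solution over $\R$
and over the $p$-adic integers $\Z_p$ for every prime $p$. The following notion
goes back to Dickson \cite{Dickson} in the case of quadratic forms.

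\begin{defn}\label{def:regular}
We call $f$ \emph{regular} if each rational number that is locally represented
by $f$ is represented by $f$.
\end{defn}

This is the convention of \cite{ChanRicci,HeKane}. Other authors
\cite{KimPark,Kim} impose the condition on nonnegative integers only. That
requirement is weaker, so a nonexistence theorem under it is stronger.

For fixed $m$, the number of primitive regular ternary $m$-gonal forms is
finite. This is due to Chan and Oh \cite{ChanOh} for $m=3$, where the forms were
later listed by M.~Kim and Oh \cite{KimOh}, and to Chan and Ricci
\cite{ChanRicci} in general. He and Kane \cite{HeKane} proved that the number is
zero for all large $m$. Their argument combines Watson transformations, the local
theory of ternary quadratic forms, a sieve, and bounds for inert primes drawn
from the P\'olya--Vinogradov inequality. Recently M.~Kim \cite{Kim} obtained the
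explicit bound $m\le712$, valid under either convention. His proof also rests on
Watson transformations, local theory and a sieve, which he combines with
numerical inequalities for products of primes. In this paper we prove the theorem
of He and Kane, under either convention, without any of these tools.

\begin{thm}\label{thm:main}
There is an absolute constant $C$ such that, if $m>C$, then every primitive
ternary $m$-gonal form fails to represent some positive integer that it locally
represents. In particular, no primitive ternary $m$-gonal form with $m>C$ is
regular.
\end{thm}

For Definition \ref{def:regular} itself, a second short argument, independent of
Theorem \ref{thm:main}, gives the best possible constant.

\begin{thm}\label{thm:sharp}
If $m>7$, then every primitive ternary $m$-gonal form locally represents a
negative integer, and hence is not regular. The form $\triangle_{7,(1,3,3)}$ is
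regular.
\end{thm}

\begin{re}
The constants in the proof of Theorem \ref{thm:main} are chosen for brevity, and
they give $C=10^{62}$. Thus Kim's bound remains far better when only nonnegative
integers are considered, while Theorem \ref{thm:sharp} replaces $712$ by $7$
under Definition \ref{def:regular}.
\end{re}

The main difficulty in \cite{HeKane,Kim} is to find small integers that are
represented over $\Z_p$ for all the primes $p\mid abc$ at once. We obtain such
integers without looking at those primes. Suppose that the form takes an integer
value $n$ at a rational point whose denominators divide the numerator $h$ of
$(m-2)/2$. This point is a $p$-adic solution for every $p\nmid h$, and Hensel's
lemma supplies one for $p\mid h$. So $n$ is locally represented. The number of
such points modulo $1$ grows with $m$. On the other hand, the $m$-gonal numbers
are so widely spaced that, for a regular form, each of the points we use can be
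recovered from two vectors in a box of absolute size. This bounds $m$.

Certifying local solvability by rational points is a classical device. It appears
in \cite[\S1]{Kim}, where a quaternary triangular form is shown in this way to
locally represent $-1$, and where the role of negative integers in the two
conventions is discussed. Solvability at the primes $p\mid h$ is also well known
(see \cite[\S3.3]{HeKane} or \cite[\S2]{KimPark}), and we include its proof.

In Section \ref{sec:count} we count the solutions of a quadratic congruence, and
in Section \ref{sec:local} we turn them into locally represented integers.
Theorem \ref{thm:main} is proved in Section \ref{sec:bound} and Theorem
\ref{thm:sharp} in Section \ref{sec:sharp}.

\section{A quadratic congruence}\label{sec:count}

We use the usual parametrization of a conic by the lines through one of its
points.

\begin{lem}\label{lem:count}
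For all positive integers $a,b,h$, the congruence
\begin{equation}\label{eq:conic}
as(s+1)+bt(t+1)\equiv0\pmod h
\end{equation}
has at least $\sqrt h$ solutions $(s,t)$ modulo $h$.
\end{lem}

\begin{proof}
Dividing $a$ and $b$ by their greatest common divisor creates no new solutions,
so we may assume that they are coprime. By the Chinese remainder theorem we may
assume that $h>1$ is a power of a prime $p$, and by symmetry that $p\nmid a$.

The polynomial $(a+b\lambda)(a+b\lambda^2)$ is nonzero modulo $p$ at
$\lambda=0$, and hence at no fewer than $\max(1,p-3)\ge p/4$ residues modulo
$p$. It is therefore a unit for at least $h/4$ residues $\lambda$ modulo $h$.
Each of these gives a solution
\[
s\equiv-(a+b\lambda)(a+b\lambda^2)^{-1},\qquad t\equiv\lambda s\pmod h,
\]
and the solutions are distinct because $s$ is a unit. There are also at least
four solutions, namely those with $s,t\in\{0,-1\}$. Finally,
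$\max(h/4,4)\ge\sqrt h$.
\end{proof}

\section{Local representation over $\Z_p$}\label{sec:local}

\subsection{Notation and setup}
From now on $m\ge4$, and $f:=\triangle_{m,(a,b,c)}$ is primitive. Put
\[
k:=m-2\ge2,\qquad P(x):=p_m(x)=\frac k2\,x(x-1)+x.
\]
Let $h$ be the numerator of $k/2$ in lowest terms, so that $h=k$ for odd $k$ and
$h=k/2$ for even $k$. The function $P$ is positive and strictly increasing on
$[1,\infty)$, and
\begin{equation}\label{eq:step}
P(x+1)-P(x)=kx+1.
\end{equation}
In particular, for $x\in h^{-1}\Z$ the class of $P(x)$ modulo $1$ depends only on
the class of $x$ modulo $1$.

\subsection{Values at fractional points}

\begin{lem}\label{lem:local}
If $\xi,\eta,\zeta\in h^{-1}\Z$ and $n:=f(\xi,\eta,\zeta)$ is an integer, then
$f$ locally represents $n$.
\end{lem}

\begin{proof}
The point $(\xi,\eta,\zeta)$ is a solution over $\R$, and over $\Z_p$ for
$p\nmid h$. Let $p\mid h$, so that $k/2\in p\Z_p$. Since $f$ is primitive, we may
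assume that $p\nmid a$. The polynomial $aP(x)-n\in\Z_p[x]$ reduces modulo $p$ to
$ax-n$, which has a simple root. By Hensel's lemma, $f(x,0,0)=n$ for some
$x\in\Z_p$.
\end{proof}

We shall apply this to translates of the points in the set
\[
S:=\{(\xi,\eta):\ \xi,\eta\in h^{-1}\Z\cap[1,2),\ \ aP(\xi)+bP(\eta)\in\Z\}.
\]

\begin{lem}\label{lem:S}
We have $\#S\ge\sqrt h$.
\end{lem}

\begin{proof}
The fraction $2/k$ has denominator $h$ in lowest terms, and
\[
P(2s/k)=\frac2k\,s(s+1)-s.
\]
Hence $aP(2s/k)+bP(2t/k)\in\Z$ for every solution $(s,t)$ of \eqref{eq:conic},
and solutions that are distinct modulo $h$ give pairs $(2s/k,2t/k)$ that are
distinct modulo $1$. Translate these pairs by integers into $[1,2)^2$ and apply
Lemma \ref{lem:count}.
\end{proof}

\section{Bounding $m$}\label{sec:bound}

We first record how widely the $m$-gonal numbers are spaced.

\begin{lem}\label{lem:gaps}
Let $x,x'\in\Z$ and let $L$ be a positive integer.
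\begin{enumerate}
\item[\rm(i)] We have $P(x)\ge0$. If $P(x)<Lk$, then $|x|\le L$.
\item[\rm(ii)] If $xx'\ge0$ and $0<P(x)-P(x')<Lk$, then $|x|,|x'|\le L$.
\end{enumerate}
\end{lem}

\begin{proof}
The sequences $(P(r))_{r\ge0}$ and $(P(-r))_{r\ge0}$ both start at $0$. By
\eqref{eq:step}, their steps from index $r-1$ to index $r$ are $k(r-1)+1$ and
$kr-1$, and each of these exceeds $k(r-1)$. So both sequences are strictly
increasing, and a term of index $r>L$ exceeds every earlier term by more than
$Lk$. This gives (i) and (ii).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Suppose that $f$ represents every positive integer that it locally represents,
and order the coefficients so that $a\le b\le c$. In view of Lemma \ref{lem:S},
it suffices to bound $\#S$ by an absolute constant.

Given $(\xi,\eta)\in S$, put
\[
n_j:=f(\xi+j,\eta,0)=aP(\xi+j)+bP(\eta)\qquad(0\le j\le98).
\]
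By \eqref{eq:step}, these form a strictly increasing sequence of positive
integers. They are locally represented by Lemma \ref{lem:local}, so
$n_j=f(v_j)$ for some $v_j=(x_j,y_j,z_j)\in\Z^3$. Note that
\begin{equation}\label{eq:size}
0<P(\xi+j)<P(100)\le5000k,\qquad P(\eta)<P(2)\le2k.
\end{equation}
We claim that there are indices $i<j$ for which $v_i$ and $v_j$ both lie in the
box $B:=\Z^3\cap[-15000,15000]^3$.

If $b\le5000a$, then $n_j<15000ak$ by \eqref{eq:size}. Hence $P(x_j)$, $P(y_j)$
and $P(z_j)$ are less than $15000k$, and every $v_j$ lies in $B$ by Lemma
\ref{lem:gaps}(i).

If $b>5000a$, then $n_j<3bk$ by \eqref{eq:size}, so $|y_j|,|z_j|\le3$ by Lemma
\ref{lem:gaps}(i). Sort the $99$ indices into $2\cdot7^2=98$ classes, according
to the pair $(y_j,z_j)$ and to whether $x_j\ge0$. Two indices $i<j$ fall in the
same class. For these, $x_ix_j\ge0$ and
\[
P(x_j)-P(x_i)=\frac{n_j-n_i}{a}=P(\xi+j)-P(\xi+i)\in(0,5000k).
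\]
Thus $|x_i|,|x_j|\le5000$ by Lemma \ref{lem:gaps}(ii), and the claim is proved.

Now the quadruple $(i,j,v_i,v_j)$ determines $(\xi,\eta)$. Indeed, by
\eqref{eq:step},
\[
f(v_j)-f(v_i)=a\sum_{r=i}^{j-1}\bigl(k(\xi+r)+1\bigr),
\]
which determines $\xi$. Then $bP(\eta)=f(v_i)-aP(\xi+i)$ determines $\eta$,
because $P$ is injective on $[1,2)$. Consequently
\[
\sqrt h\le\#S\le\binom{99}{2}(\#B)^2<4\cdot10^{30},
\]
and $m\le2h+2<10^{62}$.
\end{proof}

\section{Negative integers and the optimal constant}\label{sec:sharp}

Of the preceding lemmas, this section needs only Lemma \ref{lem:local} and the
fact that $P\ge0$ on $\Z$. We also use two standard results on finite fields:
the Chevalley--Warning theorem \cite[Chap.~I, Theorem 3]{Serre} and the number of
points on a conic \cite[Lemma 6.24]{LN}.

\begin{prop}\label{prop:ff}
Let $p$ be a prime.
\begin{enumerate}
\item[\rm(i)] If a polynomial over $\F_p$ in three variables has degree at most
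$2$, then its number of zeros in $\F_p^3$ is divisible by $p$.
\item[\rm(ii)] If $p\nmid2abd$, then $aX^2+bY^2\equiv d\pmod p$ has exactly
$p-\bigl(\frac{-ab}{p}\bigr)$ solutions modulo $p$.
\end{enumerate}
\end{prop}

\begin{proof}[Proof of Theorem \ref{thm:sharp}, first assertion]
Here $k\ge6$, so $h$ has a prime divisor $p$. The polynomial
\[
g(s):=pP(s/p)=\frac{k}{2p}\,s(s-p)+s
\]
has $p$-integral coefficients and takes integer values on $\Z$. It is negative
between its roots $0$ and $p-2p/k$. Put
\[
G(s,t,u):=ag(s)+bg(t)+cg(u)=p\,f(s/p,t/p,u/p).
\]
By Lemma \ref{lem:local}, it suffices to find a solution of
$G\equiv0\pmod p$ in $\{0,\dots,p-1\}^3$ at which $G<0$. The number of solutions
is divisible by $p$, by Proposition \ref{prop:ff}(i). Since $p\mid k$, there are
three cases.

If $k>2p$, then $g(s)<0$ for $1\le s\le p-1$. There is a solution other than
$(0,0,0)$, and $G<0$ there.

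If $k=2p$, then $G<0$ except at the eight solutions in $\{0,p-1\}^3$. As $p$ is
odd, there is a further solution.

If $k=p$, then $p\ge7$ and $2g(s)\equiv(s+1)^2-1\pmod p$. With
$(X,Y,Z):=(s+1,t+1,u+1)$, the congruence becomes
\[
aX^2+bY^2+cZ^2\equiv a+b+c\pmod p.
\]
We have $g(s)=0$ if $X\equiv\pm1$, and $g(s)<0$ if $X\not\equiv0,\pm1$. So we
need a solution with $XYZ\not\equiv0$ in which some coordinate is not $\pm1$. If
$p$ divides a coefficient, say $c$, take $(1,1,2)$. Otherwise choose
$Z\in\{2,3\}$ such that $d:=a+b+c-cZ^2\not\equiv0$. By Proposition
\ref{prop:ff}(ii), the congruence $aX^2+bY^2\equiv d$ has at least $p-1\ge6$
solutions, and at most four of them have $XY\equiv0$.
\end{proof}

It remains to see that $m=7$ occurs. We use the classical fact that the quadratic
form $X^2+3Y^2+3Z^2$ is regular \cite[pp.~112--113]{DicksonBook}, together with a
symmetry of $X^2+3Y^2$ that is familiar in the study of polygonal numbers (see,
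for example, \cite{Sun}).

\begin{proof}[Proof of Theorem \ref{thm:sharp}, second assertion]
Let $n$ be locally represented by $\triangle_{7,(1,3,3)}$. Then $n$ lies in every
$\Z_p$, so $n\in\Z$. Since $40p_7(x)+9=(10x-3)^2$, we must solve
\begin{equation}\label{eq:seven}
X^2+3Y^2+3Z^2=40n+63
\end{equation}
in integers congruent to $\pm3$ modulo $10$. The equation is locally solvable, so
it has some integer solution. If a solution satisfies $X-Y\equiv2\pmod4$, then
\[
\sigma(X,Y,Z):=\Bigl(\frac{X+3Y}{2},\frac{X-Y}{2},Z\Bigr)
\]
is another solution, and its first two coordinates are odd.

Reduction of \eqref{eq:seven} modulo $8$ shows that either $X,Y,Z$ are all odd
or, after possibly exchanging $Y$ and $Z$, the number $Z$ is odd and $X,Y$ are
even with $X-Y\equiv2\pmod4$. Applying $\sigma$ in the latter case, we obtain a
solution in odd integers. For any such solution we can choose the sign of $Y$ so
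that $X-Y\equiv2\pmod 4$, and then $\sigma$ again gives a solution in odd
integers.

Modulo $5$, and up to signs and the order of $Y$ and $Z$, every solution is of
one of the types $(0,1,0)$, $(1,0,2)$ and $(2,2,2)$. With the coordinates in the
order shown, and for any choice of signs, $\sigma$ takes the first type to the
second and the second to the third. We therefore reach a solution in odd integers
congruent to $\pm2$ modulo $5$, that is, to $\pm3$ modulo $10$.
\end{proof}

\end{document}
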